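\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\e{\varepsilon}
\def\Rm{\mathbb R}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\allowdisplaybreaks \numberwithin{equation}{section}

\title[Anomalous entropy production]{Anomalous entropy production after shock formation in a viscous heat conducting gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Once a sound wave breaks, a gas is expected to produce an amount of entropy that stays positive however small its viscosity and heat conductivity are. Known derivations of this fact go through the inviscid limit, which is an open problem for large data, even in one dimension. We prove the anomaly without identifying the limit. We consider the one dimensional Navier-Stokes-Fourier system for an ideal gas with arbitrary smooth periodic data, and assume that the conductivity vanishes at least linearly at absolute zero. Then the anomaly begins exactly when the Euler solution blows up. The entropy produced by any earlier time tends to zero with the viscosity, and the entropy produced by any later time is bounded from below. No smallness or nondegeneracy is required. For constant conductivity, we obtain the same conclusion under a weak a priori bound on the density, and we prove the anomaly unconditionally for strong blasts.
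\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is about the onset of irreversibility in a nearly inviscid gas. Smooth solutions of the Euler equations conserve entropy, but they typically break down in finite time \cite{Lax,CPZ}. The accepted picture is that a shock then appears, and that its thickness adjusts to the viscosity so as to keep the entropy production of order one \cite{CF}. This is the basic example of a dissipative anomaly, and it underlies the theory of compressible turbulence \cite{ED}. Drivas and Eyink \cite{DE} proved that such an anomaly requires a singularity of the limiting Euler flow. We are interested in the converse question: does a singularity force the anomaly?

The answer is known where the inviscid limit can be computed. This is so for traveling waves \cite{Gil}, for data prepared around a shock that is already present \cite{GX,GMWZ,Wang}, and for single shock Riemann data \cite{HW}. For the stability of entropy waves in this limit, see \cite{FLV}. General convergence theorems require either artificial viscosity and small variation \cite{BB}, or a barotropic gas \cite{CP,CKV}. For smooth data, Anderson, Chaturvedi and Graham \cite{ACG} describe the limit up to the first, nondegenerate, singularity. For the full system with physical dissipation and large data, no compactness is available after that moment. We know of no earlier lower bound on the entropy production in this situation.

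In the Lagrangian mass coordinate $x,$ the specific volume $v,$ velocity $u$ and temperature $\theta$ of an ideal gas satisfy
\begin{equation}\label{nsf}
v_t=u_x,\qquad u_t+p_x=\e\Big(\frac{u_x}{v}\Big)_x,\qquad
\alpha\theta_t+pu_x=\e\frac{u_x^2}{v}+\e\Big(\frac{k(\theta)\theta_x}{v}\Big)_x .
\end{equation}
Here $p=\theta/v,$ $\alpha=1/(\gamma-1)$ and $\gamma>1.$ The function $k$ is smooth and positive on $(0,\infty).$ We always assume that for some $\beta\in[0,1],$
\begin{equation}\label{kcon}
k(\theta)\le C\ \ \hbox{for }\theta\le 1,\qquad C^{-1}\theta^\beta\le k(\theta)\le C\theta^\beta\ \ \hbox{for }\theta\ge 1.
\end{equation}
The initial data $v_0>0,$ $u_0,$ $\theta_0>0$ are smooth, $1$-periodic and independent of $\e.$ Subtracting a constant from $u,$ we assume that $\int_0^1u_0\,dx=0.$ The volume $V=\int_0^1v\,dx$ and the energy $\cE=\int_0^1(\alpha\theta+u^2/2)\,dx$ are conserved.

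Our results apply to any family of periodic classical solutions with $v,\theta>0$ on the time interval in question. Global existence for large data is due to Kazhikhov and Shelukhin \cite{KS} for constant $k,$ and to Pan and Zhang \cite{PZ} for $k=k_0\theta^\beta.$ These papers treat an interval with fixed insulated ends, which is the periodic problem with even $v,\theta$ and odd $u.$

The entropy $s=\alpha\log\theta+\log v$ obeys
\begin{equation}\label{ent}
s_t=q_x+\sigma,\qquad q=\frac{\e k\theta_x}{v\theta},\qquad
\sigma=\frac{\e}{v}\Big(\frac{u_x^2}{\theta}+\frac{k\theta_x^2}{\theta^2}\Big),
\end{equation}
so the entropy produced by time $T$ is
\[
\Sigma_\e(T)=\int_0^T\!\!\int_0^1\sigma\,dx\,dt .
\]
Let $T_*\le\infty$ be the lifespan of the smooth solution of the Euler equations, that is, of \eqref{nsf} with $\e=0$ and the same data. Our main result identifies $T_*$ as the time at which the anomaly begins.

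\begin{theorem}\label{main}
a. If $T<T_*,$ then $\Sigma_\e(T)=O(\e)$ as $\e\to0.$

b. Assume in addition that $k(\theta)\le C\theta$ for $\theta\le1.$ Then for every $T>T_*,$
\begin{equation}\label{anom}
\liminf_{\e\to0}\Sigma_\e(T)>0 .
\end{equation}
\end{theorem}

\noindent{\it Remarks.} 1. The data may be large and the initial entropy need not be constant. The singularity may be degenerate to any order, and both acoustic families may break at the same point. \\
2. If the initial entropy is constant and the data are not, then $T_*<\infty$ \cite{Lax,CPZ}. So part b applies to every such datum. \\
3. The extra hypothesis in part b only concerns temperatures near absolute zero. It holds for $k=k_0\theta$ and for Sutherland's conductivity $k=k_0\theta^{3/2}/(\theta+S).$ It is used only to guarantee that
\begin{equation}\label{weak}
\limsup_{\e\to0}\ \e\int_0^T\!\!\int_0^1\frac{k(\theta)}{v}\,dx\,dt<\infty ,
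\end{equation}
and \eqref{anom} holds for $T>T_*$ whenever \eqref{weak} does. For constant $k,$ condition \eqref{weak} says that the density $1/v$ is $O(1/\e)$ on average. We have not been able to prove this bound, so for constant $k$ the sharp statement remains conditional. \\
4. We make no claim about convergence of the viscous solutions after $T_*,$ and the proof does not give the size of the limit in \eqref{anom}.
\medskip

For a sufficiently energetic disturbance next to a uniform gas, we do not need \eqref{weak}. The following result covers constant conductivity as well.

\begin{theorem}\label{blast}
Suppose that on some interval of length $2L$ the initial data are constant, with pressure $\bar p$ and sound speed $\bar c=(\gamma\bar p/\bar v)^{1/2}.$ If $0<T<L/\bar c$ and
\begin{equation}\label{big}
\min(2,\gamma-1)\,\frac{\cE}{V}>\bar p+\frac{2\sqrt{2\cE}}{T},
\end{equation}
then \eqref{anom} holds.
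\end{theorem}

Both proofs have two steps. We first show that a disturbance cannot outrun sound unless it produces entropy. The idea is to follow the point ahead of which the disturbance carries an energy of order $\e.$ This point can be supersonic only if the velocity changes by a definite amount within a distance of order $\e,$ and such a layer produces entropy at a rate of order one. Hence, in the absence of the anomaly, the viscous solutions converge to the Euler solution on its whole classical domain of determinacy, which reaches beyond $T_*.$ We then show that this contradicts a virial inequality.

Finite speed of propagation and virial inequalities were combined by Sideris \cite{Sid} to prove blow up for the Euler equations. Kiselev and Ryzhik \cite{KR} applied a virial inequality to a globally regular chemotaxis model, and obtained a loss of mass that is independent of the strength of the regularizing term. Our second step is an argument of the same kind. For Theorem~\ref{main} it has to be localized near an envelope of characteristics.

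Throughout, $C$ denotes positive constants independent of $\e.$

\section{Finite speed of propagation}\label{speed}

In this section, we compare solutions of \eqref{nsf} with a smooth Euler solution that may be defined only in a part of space-time. Set $\Phi(z)=z-1-\log z$ and $\Lambda(\theta)=\int_1^\theta (k(z)/z)^{1/2}dz.$ The function $\Lambda$ is strictly increasing, and $\Lambda^2$ is comparable to $\theta^{1+\beta}$ for large $\theta.$ By the Cauchy-Schwarz inequality, on any interval $J$ we have
\begin{equation}\label{osc}
({\rm osc}_J\,u)^2+({\rm osc}_J\,\Lambda(\theta))^2\le\frac1\e\int_J\sigma\,dx\int_Jv\theta\,dx .
\end{equation}
We begin with a pointwise bound on the viscous scale. It is a local form of the estimates of Kazhikhov and Shelukhin \cite{KS} and Jiang \cite{Jiang}, and it needs no information at the ends of the interval.

\begin{lemma}\label{cell}
Let $J$ be an interval of length $\e.$ Suppose that
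\[
\sup_{t\le t_0}\int_J\big(u^2+\Phi(v)+\Phi(\theta)\big)dx+\int_0^{t_0}\!\!\int_J\sigma\,dx\,dt\le M\e .
\]
Then $C^{-1}\le v\le C$ on $[0,t_0]\times J,$ where $C$ depends only on $M,$ $k$ and $v_0.$
\end{lemma}

\begin{proof}
Dividing $t$ and $x$ by $\e,$ we may take $\e=1.$ Write $\langle\cdot\rangle$ for the average over $J,$ and let $D=\langle\sigma\rangle,$ so that $\int D\,dt\le M.$ By Jensen's inequality, $\langle v\rangle$ and $\langle\theta\rangle$ lie in $[C^{-1},C].$ Let $W$ be the primitive of $u$ in $x$ with $\langle W\rangle=0.$ Then $|W|\le C,$ and by the momentum equation $(\log v-W)_t-p$ does not depend on $x.$ Consequently $\zeta=ve^{-W}/\langle ve^{-W}\rangle,$ which is comparable to $v,$ satisfies
\begin{equation}\label{zeta}
\zeta_t=\frac{\theta e^{-W}-\langle\theta e^{-W}\rangle\zeta}{\langle ve^{-W}\rangle}.
\end{equation}
Let $Z(t)=\max_J\zeta.$ Inequality \eqref{osc} gives $({\rm osc}_J\Lambda(\theta))^2\le CDZ,$ and hence $\theta\le C(1+DZ).$ Thus $Z'\le C+(CD-C^{-1})Z,$ and $Z\le C$ by Gronwall's inequality.

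Using \eqref{osc} again, we see that $\theta\ge C^{-1}$ on $J$ whenever $D(t)$ is below a fixed small constant. The remaining times form a set $B$ of measure at most $C.$ Now \eqref{zeta} gives $\zeta_t\ge C^{-1}{\bf 1}_{t\notin B}-C\zeta.$ Integrating over $[t-|B|-1,t],$ or over $[0,t]$ if $t<|B|+1,$ we obtain the lower bound.
\end{proof}

Let $(\bar v,\bar u,\bar\theta)$ be a smooth Euler solution with $\bar v,\bar\theta>0$ on a closed rectangle $[0,t_0]\times I,$ equal to our initial data on $I.$ Denote its pressure, entropy and sound speed by $\bar p,$ $\bar s$ and $\bar c=(\gamma\bar p/\bar v)^{1/2}.$ With $w=u-\bar u,$ the relative energy \cite{Daf} is
\[
E=\frac{w^2}{2}+\alpha(\theta-\bar\theta)+\bar p(v-\bar v)-\bar\theta(s-\bar s)
=\frac{w^2}{2}+\bar\theta\,\Phi(v/\bar v)+\alpha\bar\theta\,\Phi(\theta/\bar\theta).
\]
We also use the relative entropy production
\[
\tilde\sigma=\frac\e v\Big(\frac{f_1^2}{\theta}+kf_2^2\Big),\qquad
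f_1=u_x-\frac{\theta}{\bar\theta}\bar u_x,\qquad f_2=\frac{\theta_x}{\theta}-\frac{\bar\theta_x}{\bar\theta}.
\]
Since $k\le C(1+\theta),$ we have
\begin{equation}\label{sig}
\sigma\le2\tilde\sigma+C\e(1+\theta)/v .
\end{equation}
Finally, put
\[
m_I(t)=\int_IE(t,x)\,dx+\frac12\int_0^t\!\!\int_I\bar\theta\tilde\sigma\,dx\,dt',\qquad D(t)=\int_0^1\sigma(t,x)\,dx .
\]

\begin{lemma}\label{rel}
Fix $\delta>0,$ and suppose that $m_I(t)\le\e$ for $0\le t\le t_0.$ If $\e$ is small enough, then on $[0,t_0]\times I$ we have $C^{-1}\le v\le C$ and
\begin{gather}
E_t+F_x+\tfrac12\bar\theta\tilde\sigma\le C(E+\e^2),\label{bal}\\
|F|\le(\bar c+\delta)E+C(DE+\e\sigma+\e^2),\label{flux}
\end{gather}
with $F$ given by \eqref{Fdef} below. Apart from $\gamma,$ $k$ and the data, the constants and the threshold for $\e$ depend only on $\delta$ and on upper bounds for $t_0,$ $1/|I|,$ $1/\bar v,$ $1/\bar\theta$ and the $C^2$ norm of the Euler solution.
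\end{lemma}

\begin{proof}
Take any $J\subset I$ of length $\e.$ We have $u^2+\Phi(v)+\Phi(\theta)+\theta\le C(1+E).$ As long as $v\ge\e$ on $J,$ it follows from \eqref{sig} that Lemma~\ref{cell} applies with a fixed $M.$ It gives $C^{-1}\le v\le C,$ and for small $\e$ these bounds persist up to $t_0$ by continuity. They will be used freely below.

A direct computation from \eqref{nsf} and \eqref{ent} gives
\begin{align*}
E_t+\Big(w(p-\bar p)-\frac{\e wu_x}{v}-(\theta-\bar\theta)q\Big)_x
&=-\bar u_x\Pi-\bar\theta\sigma+\frac{\e\bar u_xu_x}{v}+\bar\theta_xq\\
&=-\bar u_x\Pi-\bar\theta\tilde\sigma-\frac{\e\Xi}{v},
\end{align*}
where
\[
\Pi=p-\bar p+\bar c^2(v-\bar v)-\frac{\bar p}{\alpha}(s-\bar s),\qquad \Xi=\bar u_xf_1+\bar\theta_xkf_2 .
\]
The term $\Pi$ is the first order Taylor remainder of $p=v^{-\gamma}e^{s/\alpha},$ and it grows at most like $\theta+|\log\theta|.$ Hence $|\Pi|\le CE.$ Next,
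\[
\e|\Xi|\Big|\frac1v-\frac1{\bar v}\Big|\le C\sqrt{\e\tilde\sigma(1+\theta)}\,|v-\bar v|\le\frac12\bar\theta\tilde\sigma+C\e E .
\]
To treat $\e\Xi/\bar v,$ let $G=\int_{\bar\theta}^\theta k(z)z^{-1}dz.$ Then
\[
f_1=w_x+\Big(1-\frac\theta{\bar\theta}\Big)\bar u_x,\qquad kf_2=G_x-\big(k(\theta)-k(\bar\theta)\big)\frac{\bar\theta_x}{\bar\theta}.
\]
Each of $w,$ $G,$ $\theta-\bar\theta$ and $k(\theta)-k(\bar\theta)$ is $O(\sqrt E+E),$ and $\e(\sqrt E+E)\le C(E+\e^2).$ This proves \eqref{bal} with
\begin{equation}\label{Fdef}
F=w(p-\bar p)-\frac{\e wu_x}{v}-(\theta-\bar\theta)q+\frac{\e}{\bar v}\big(\bar u_xw+\bar\theta_xG\big).
\end{equation}

We turn to \eqref{flux}. Given $K\ge1,$ for small $\e$ every point of $I$ lies in an interval $J\subset I$ of length $K\e.$ We have $\int_Jv\theta\,dx\le CK\e,$ and $E\le1/K$ somewhere in $J.$ So \eqref{osc} yields
\begin{equation}\label{sup}
|w|\le\sqrt{2/K}+C\sqrt{KD}+CK\e,\qquad \theta^{1+\beta}\le C(1+D),
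\end{equation}
where we took $K=1$ for the second bound.

The quantity $E-w^2/2$ is the Taylor remainder of the internal energy $e(v,s)=\alpha\theta.$ The Hessian of $e$ is positive definite, $e_v=-p,$ and $e_{vv}$ is the square of the sound speed. The Cauchy-Schwarz inequality for this Hessian shows that $(p-\bar p)^2\le(2\bar c^2+o(1))(E-w^2/2)$ as $E\to0.$ Therefore $|w(p-\bar p)|\le(\bar c+\delta/4)E$ when $E$ is small. Otherwise $|p-\bar p|\le CE.$ Choosing $K$ large in \eqref{sup}, and then $\e$ small, we get in both cases
\[
|w(p-\bar p)|\le(\bar c+\delta/4+C|w|)E\le(\bar c+\delta/2+CD)E .
\]
By \eqref{sup} we also have $w^2\theta+k(\theta-\bar\theta)^2\le C(1+\theta^{1+\beta})E\le C(1+D)E.$ The other three terms in \eqref{Fdef} are thus bounded by
\[
C\sqrt{\e\sigma(1+D)E}+C\e(\sqrt E+E)\le\frac\delta2(1+D)E+C\e\sigma+C\e^2 ,
\]
and \eqref{flux} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}a]
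Take $I=[0,1].$ The flux $F$ is periodic, so $m_I'\le C(m_I+\e^2)$ as long as $m_I\le\e.$ Since $m_I(0)=0,$ for small $\e$ we get $m_I\le C\e^2$ on all of $[0,T].$ It remains to integrate \eqref{sig}.
\end{proof}

By a {\it trapezoid} of height $t_1$ we mean a set
\[
\{0\le t\le t_1,\ x\in I_t\},\qquad I_t=[X_1(t),X_2(t)]\subset\Rm,
\]
together with a smooth Euler solution on it that has $\bar v,\bar\theta>0$ and takes our initial data on $I_0.$ We require the sides $X_1<X_2$ to be smooth and supersonic: $\dot X_1>\bar c$ and $\dot X_2<-\bar c$ on $[0,t_1].$ The height may exceed $T_*,$ since nothing is assumed about the Euler flow outside the trapezoid.

\begin{theorem}\label{trap}
For every trapezoid there exist $C,h_0,\e_0>0$ with the following property. If $\e\le\e_0,$ $0<h\le h_0$ and $\Sigma_\e(t_1)\le h/C,$ then
\begin{equation}\label{close}
m_{I_r}(t)\le\e\qquad\hbox{whenever } 0\le t\le r-h,\ \ r\le t_1 .
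\end{equation}
In particular, if $\Sigma_\e(t_1)\to0$ along a sequence $\e\to0,$ then along this sequence
\begin{equation}\label{conv}
u\to\bar u\quad\hbox{and}\quad P:=p-\e u_x/v\to\bar p\qquad\hbox{in }L^1([0,t]\times I_r)
\end{equation}
for all $t<r\le t_1.$
\end{theorem}

\begin{proof}
Write $m(t,r)=m_{I_r}(t)$ for $0\le t\le r\le t_1.$ Call $(t,r)$ {\it good} if $m(t',r)\le\e$ for all $t'\le t.$ The intervals $I_r$ shrink as $r$ grows, and
\[
m_r\le-\sum_{i=1,2}|\dot X_i(r)|\,E(t,X_i(r)).
\]
Choose $\delta,h_0>0$ so that $|\dot X_i(r)|\ge\bar c(t,X_i(r))+\delta$ in the strip $0\le r-t\le h_0.$ At good points of this strip, Lemma~\ref{rel} gives
\begin{equation}\label{mtr}
m_t+m_r\le C_0(m+\e^2)+C_0\e f,\qquad
f(t,r)=\sum_{i=1,2}\Big(\frac{DE}{\e}+\sigma\Big)(t,X_i(r)).
\end{equation}
Set $f=0$ at all other points. For a fixed $t,$ the good values of $r,$ if there are any, form an interval $[r_0,t_1],$ and $\int_{I_{r_0}}E\,dx\le\e.$ Since $|\dot X_i|\ge C^{-1},$ it follows that $\int f\,dr\le CD(t).$ Hence
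\begin{equation}\label{fint}
\iint f\,dr\,dt\le C\Sigma_\e(t_1).
\end{equation}

Now define
\[
n(t,r)=e^{C_0(t_1-t)}\frac{m(t,r)+\e^2}{\e},\qquad N(t,r)=\min\Big(1,\ \max_{t'\le t}n(t',r)\Big).
\]
The function $N$ is Lipschitz and nonincreasing in $r,$ and all points with $N<1$ are good. We claim that $N_t+N_r\le Cf$ almost everywhere in the strip. On $\{N=1\},$ the gradient of $N$ vanishes almost everywhere. On $\{n<N<1\},$ we have $N_t=0$ and $N_r\le0.$ On $\{N=n<1\},$ the gradients of $N$ and $n$ agree almost everywhere, and \eqref{mtr} applies. This proves the claim.

By Fubini's theorem and \eqref{fint}, there is $h'\in(0,h)$ such that the claim holds almost everywhere on the line $r=t+h',$ and the integral of $f$ along this line is at most $C\Sigma_\e(t_1)/h.$ Since $m(0,r)=0,$ we conclude that
\[
N(t,t+h')\le C\e+C\Sigma_\e(t_1)/h<1
\]
for all $t\le t_1-h',$ provided the constants in the statement are chosen suitably. This gives \eqref{close}. For \eqref{conv}, take $h\le r-t.$ Lemma~\ref{rel} then bounds $v$ above and below on the rectangle, so $|w|+|p-\bar p|\le C(\sqrt E+E)$ there. Finally,
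\begin{equation}\label{stress}
\e|u_x|/v\le\sqrt{\e\sigma p},
\end{equation}
so the viscous stress tends to zero in $L^1$ on the rectangle.
\end{proof}

\section{The virial identity: the case of a strong blast}\label{virial}

This section contains the proof of Theorem~\ref{blast}, together with a bound on the pressure that will be needed later. Since $v_t=u_x$ and $u_t=-P_x,$ there is a function $\Psi,$ vanishing with its gradient at the origin, such that
\begin{equation}\label{pot}
\Psi_{tt}=-P,\qquad\Psi_{tx}=u,\qquad\Psi_{xx}=v .
\end{equation}
The values of $\Psi$ and $\nabla\Psi$ at $t=0$ do not depend on $\e.$

\begin{lemma}\label{press}
For every $x$ and $T,$
\begin{equation}\label{vir}
\Big|\int_0^TP(t,x)\,dt-\frac1V\int_0^T\!\!\int_0^1(\theta+u^2)\,dx'\,dt\Big|\le2\sqrt{2\cE}.
\end{equation}
Moreover, $\int_0^T\!\int_0^1p\,dx\,dt\le C(1+T)$ for $\e\le1.$
\end{lemma}

\begin{proof}
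The total momentum is zero, so $\Psi_t$ is periodic. Since $Pv=\theta-\e u_x,$ we have the virial identity
\[
\frac{d}{dt}\int_0^1\Psi_tv\,dx=\int_0^1(-Pv+\Psi_tu_x)\,dx=-\int_0^1(\theta+u^2)\,dx .
\]
The oscillation of $\Psi_t$ in $x$ is at most $\int_0^1|u|\,dx\le\sqrt{2\cE},$ and \eqref{vir} follows. For the last statement, integrate $p=P+\e(\log v)_t,$ and use \eqref{vir}, conservation of energy and $\int_0^1\log v\,dx\le\log V.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blast}]
Suppose that $\Sigma_\e(T)\to0$ along a sequence. Let $x_0$ be the midpoint of the given interval, and choose $a\in(\bar c,L/T).$ The constant solution on $|x-x_0|\le L-at$ defines a trapezoid of height $T.$ By \eqref{conv}, for each $T'<T$ we have $\int_0^{T'}P\,dt\to T'\bar p$ in $L^1$ near $x_0.$ On the other hand, $\int_0^1(\theta+u^2)\,dx\ge\min(2,\gamma-1)\cE.$ For $T'$ close to $T,$ inequality \eqref{vir} then contradicts \eqref{big}.
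\end{proof}

\section{Entropy production after the blow up time}\label{after}

Here we prove Theorem~\ref{main}b. Its hypothesis and \eqref{kcon} give $k(\theta)/v\le Cp,$ so \eqref{weak} holds by Lemma~\ref{press}. From now on we use only \eqref{weak}. Fix $T>T_*,$ and suppose that
\begin{equation}\label{contra}
\Sigma_\e(T)\to0\quad\hbox{along a sequence }\e\to0 .
\end{equation}
All limits are taken along this sequence. By \eqref{stress}, Lemma~\ref{press}, \eqref{weak} and the inequality $q^2\le\e\sigma k/v,$ we have
\begin{equation}\label{small}
\e u_x/v\to0\quad\hbox{and}\quad q\to0\qquad\hbox{in }L^1([0,T]\times[0,1]).
\end{equation}

We first describe how far the Euler solution extends. Its entropy equals the initial entropy $s_0(x),$ so its volume and sound speed are given functions of $(\bar p,x).$ As in \cite{CF}, label a point by the initial positions $\xi\le\eta$ of the right and left moving characteristics through it. The Euler equations become
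\begin{equation}\label{char}
x_\eta=\bar c\,t_\eta,\qquad x_\xi=-\bar c\,t_\xi,\qquad \bar p_\eta=-\bar c\,\bar u_\eta,\qquad\bar p_\xi=\bar c\,\bar u_\xi,
\end{equation}
with $t=0,$ $x=\xi$ and the given initial data on the diagonal $\xi=\eta.$ For $Q=(\xi,\eta),$ let
\[
\Delta(Q)=\{(\xi',\eta'):\ \xi\le\xi'\le\eta'\le\eta\}.
\]
A {\it past set} is a subset of the half plane $\{\xi\le\eta\}$ that contains $\Delta(Q)$ whenever it contains $Q.$ Given a solution of \eqref{char} on a relatively open past set $\cO,$ we define its regular part
\[
\cM=\{Q\in\cO:\ t_\xi<0<t_\eta\hbox{ on }\Delta(Q)\}.
\]
The next lemma says that after any blow up, the boundary of $\cM$ contains a piece of an envelope of characteristics. Its proof involves only the Euler equations, and is given in Appendix II.

\begin{lemma}\label{fold}
Possibly after the reflection $(x,u)\mapsto(-x,-u),$ the following holds. There is a smooth solution of \eqref{char} on a relatively open past set $\cO$ containing the diagonal, with $t<T$ and $\bar p>0.$ Moreover, $\cO\cap\overline{\cM}$ contains a smooth arc, parametrized by $t>0,$ along which
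\begin{equation}\label{sonic}
\frac{dx}{dt}=\bar c,\qquad\frac{d\bar u}{dt}+\frac1{\bar c}\,\frac{d\bar p}{dt}\ne0 .
\end{equation}
\end{lemma}

The reflection preserves \eqref{nsf} and $\Sigma_\e,$ so we ignore it. The set $\cO$ is simply connected. By \eqref{char} and the relation $\partial\bar v/\partial\bar p=-\bar c^{-2},$ the forms below are closed. Hence there are smooth functions on $\cO,$ vanishing at the origin, such that
\begin{equation}\label{forms}
d\bar\psi=-\bar p\,dt+\bar u\,dx,\qquad d\bar y=\bar u\,dt+\bar v\,dx,\qquad d\bar\Psi=\bar\psi\,dt+\bar y\,dx .
\end{equation}

\begin{lemma}\label{known}
Let $Q\in\cM$ and $t(Q)>0.$ Under the assumption \eqref{contra}, at the time $t(Q)$ we have $(\Psi,\Psi_t,\Psi_x)\to(\bar\Psi,\bar\psi,\bar y)$ in $L^1$ on a neighborhood of $x(Q).$
\end{lemma}

\begin{proof}
Choose $Q'\in\cM$ so that $Q$ is interior to $\Delta(Q').$ On this triangle, the map $(\xi,\eta)\mapsto(t,x)$ has Jacobian $2\bar c\,t_\xi t_\eta\ne0.$ The level sets of $t$ are arcs along which $\xi,$ $\eta,$ and therefore $x,$ increase. So the map is a diffeomorphism onto a region $Y_1(t)\le x\le Y_2(t)$ between two characteristics, and \eqref{char} defines a smooth Euler solution there. Let $K$ exceed the Lipschitz constant of $\bar c$ in this region. For small $\delta>0,$ the curves $Y_1+\delta e^{Kt}$ and $Y_2-\delta e^{Kt}$ are the sides of a trapezoid of height less than $T$ that has $(t(Q),x(Q))$ in its interior. The claim follows by integrating \eqref{conv} in time, because the two sets of potentials agree at $t=0.$
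\end{proof}

We now derive a virial inequality that connects two points of $\cM$ along a curve. The curve is allowed to leave the region where convergence is known. For $a>0,$ let
\[
g(a,x)=\min_{v>0}\big(v^{-\gamma}e^{s_0(x)/\alpha}+a^2v\big).
\]
The minimum is attained at the state with entropy $s_0(x)$ and sound speed $a.$

\begin{lemma}\label{chord}
Assume \eqref{contra}. Let $Q_0,Q_1\in\cO\cap\overline\cM$ have images $(t_0,x_0)$ and $(t_1,x_1),$ where $0<t_0<t_1$ and $x_0<x_1.$ Let $\omega(t)$ be an affine function, positive on $[t_0,t_1].$ Let $x=Y(t)$ be the curve joining the two images whose speed $a=\dot Y$ is a constant multiple of $\omega^{-2}.$ Then $\bar H=\omega\bar\psi-\dot\omega\bar\Psi-\omega a\bar y$ satisfies
\begin{equation}\label{ch}
\bar H(Q_1)-\bar H(Q_0)+\int_{t_0}^{t_1}\omega\,g(a,Y)\,dt\le0 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity, we may assume that $Q_0,Q_1\in\cM.$ Set $H=\omega\Psi_t-\dot\omega\Psi-\omega a\Psi_x.$ Since $\ddot\omega=0$ and $\frac{d}{dt}(\omega a)=-a\dot\omega,$ relations \eqref{pot} give the exact identity
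\begin{equation}\label{exact}
H_t+aH_x=-\omega(P+a^2v).
\end{equation}
This is the classical factorization of a wave operator whose speed is the inverse square of an affine function. The pressure $p=v^{-\gamma}e^{s/\alpha}$ is convex in $(v,s).$ Hence
\begin{equation}\label{convex}
p+a^2v\ge g(a,x)+\alpha^{-1}\hat p\,(s-s_0),
\end{equation}
where $\hat p(t,x)>0$ is the pressure of the minimizing state.

Take $\phi\in C_0^\infty(\Rm)$ with $\phi\ge0,$ $\int\phi=1$ and support close to zero. Let $\chi=\alpha^{-1}\hat p\,\omega\,\phi(x-Y(t))$ for $t\in[t_0,t_1],$ and $\chi=0$ for $t<t_0.$ The function $\rho(t,x)=\int_t^{t_1}\chi(t',x)\,dt'$ is nonnegative, Lipschitz, compactly supported in $x$ and independent of $\e.$ Integrating over $[0,t_1]\times\Rm,$ and using \eqref{ent} and \eqref{small}, we find
\[
\iint\chi\,(s-s_0)=\iint\rho\,s_t\ge-\iint\rho_xq\longrightarrow0 .
\]
Multiply \eqref{exact} by $\phi(x-Y(t))$ and integrate. By \eqref{convex}, \eqref{small} and the last display,
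\[
\Big[\int\phi(x-Y(t))H\,dx\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int\phi(x-Y(t))\,\omega\,g(a,x)\,dx\,dt\le o(1).
\]
We pass to the limit using Lemma~\ref{known}, and then shrink the support of $\phi.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}b]
We show that \eqref{ch} fails for two nearby points of the arc in Lemma~\ref{fold}. Only Euler quantities appear from here on, so we drop the bars. All of them are evaluated on the arc, and dots denote derivatives along it. Write its image as $x=X(t),$ so that $\dot X=c.$ Shift time so that $t=0$ at an interior point of the arc, and let $\lambda\ne0$ be the value of $\dot u+\dot p/c$ at this point.

For $|\delta|\le1,$ define $b$ by $-2b\,c(0)=\dot c(0)+\delta.$ Apply Lemma~\ref{chord} with $\omega=1+bt$ to the points of the arc with $t=\pm\tau,$ where $\tau$ is small. Then $a=c(0)+O(\tau)$ and $\dot a=\dot c(0)+\delta+O(\tau).$ The difference $z=X-Y$ vanishes at $\pm\tau$ and has $\ddot z=-\delta+O(\tau).$ Thus
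\begin{equation}\label{zz}
z=\frac\delta2(\tau^2-t^2)+O(\tau^3),\qquad\dot z=c-a=-\delta t+O(\tau^2).
\end{equation}
Here and below, the constants are uniform in $\delta.$ By \eqref{forms}, along the arc we have
\[
\dot H=-\omega(p+a^2v)+\dot z\,R,\qquad R=\omega u-\dot\omega y-\omega av,
\]
and
\[
\dot R=\omega(\dot u-a\dot v)-\dot\omega v\dot z=\dot u-c\dot v+O(\tau).
\]
The state on the arc is the minimizer for $g(c,X),$ so $p+a^2v\le g(a,X)+C\dot z^2.$ Also, $g(a,Y)=g(a,X)-z\,g_x(c,X)+O(\tau^3).$ Integrating $\dot zR$ by parts, we see that the left side of \eqref{ch} is at least
\[
-\int_{-\tau}^\tau z\,\big(\dot u-c\dot v+g_x(c,X)\big)\,dt-C\int_{-\tau}^\tau\dot z^2\,dt-C\tau^4 .
\]
Now $g_x(c,X)=p\,s_0'(X)/\alpha,$ and $\dot p=-c^2\dot v+c\,p\,s_0'(X)/\alpha.$ So the expression in parentheses equals $\dot u+\dot p/c=\lambda+O(\tau).$ With \eqref{zz}, inequality \eqref{ch} becomes
\[
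\Big(-\frac23\lambda\delta-C\delta^2\Big)\tau^3-C\tau^4\le0 .
\]
This is false if we choose a small $\delta$ of sign opposite to $\lambda,$ and then a small $\tau.$ Therefore \eqref{contra} is impossible.
\end{proof}

\section{Appendix I: Bounds on the Euler solution}\label{app1}

The two appendices concern only the Euler equations, and we continue to omit the bars. We check first that only the derivatives of the solution can blow up. On the line, bounds of this type can be found in \cite{CPZ,Chen}. We include a proof because a periodic entropy need not have finite total variation on $\Rm.$ The second half of the argument follows Chen \cite{Chen}.

\begin{lemma}\label{bounds}
If $T_*<\infty,$ then $u,$ $p$ and $1/p$ are bounded on $[0,T_*)\times\Rm.$
\end{lemma}

\begin{proof}
The sound speed $c(p,x)$ equals $p^{(\gamma+1)/(2\gamma)}$ times a smooth positive periodic function of $x.$ Denote its partial derivatives by $c_p$ and $c_x=\ell(x)c.$ We have $p/c=(\theta/\gamma)^{1/2},$ and $c$ is comparable to $\theta^\nu,$ where $\nu=(\gamma+1)/(2\gamma-2).$

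Consider a backward characteristic triangle of height $\tau$ whose base has length $b.$ Integrating $(\alpha\theta+u^2/2)_t+(pu)_x=0$ over it, we get
\[
\Big(\alpha-\frac1{2\gamma}\Big)\int_{\rm sides}\theta\,|dx|\le\int_{\rm sides}\Big(\alpha\theta+\frac{u^2}2\mp\frac{pu}c\Big)|dx|\le(1+b)\cE .
\]
Note that $\alpha>1/(2\gamma).$ By Jensen's inequality,
\[
2\tau=\int_{\rm sides}\frac{|dx|}{c}\ge C^{-1}b\Big(\frac{b}{1+b}\Big)^\nu .
\]
So $b$ is uniformly small when $\tau$ is small. Let $\partial_\pm=\partial_t\pm c\,\partial_x$ and $r_\pm=u\pm2\gamma\alpha p/c.$ Then $\partial_\pm r_\pm=-c\ell(r_+-r_-)/2.$ Along a side of the triangle, $r_\pm$ therefore changes by at most $Cb\sup\max(|r_+|,|r_-|).$ Fix $\tau$ so that $Cb\le1/2.$ Then this supremum at most doubles on each time interval of length $\tau.$ Hence $|u|,$ $p$ and $c$ are bounded above, and $c_p\ge C^{-1}.$

Next, differentiating the Euler equations, we find that $a_\pm=u_x\pm p_x/c$ satisfy
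\[
\partial_\pm a_\pm=\frac c2\,(c_pa_\pm\mp\ell)(a_\mp-a_\pm)\mp2\ell c\,a_\pm .
\]
Let $M(t)=\max_x\max(a_+,a_-).$ If $M$ is large, the first term on the right is nonpositive where this maximum is attained, so $M'\le CM.$ Thus $v_t=(a_++a_-)/2$ is bounded above, and so are $v$ and $1/p.$
\end{proof}

\section{Appendix II: Existence of an envelope}\label{app2}

\begin{proof}[Proof of Lemma~\ref{fold}]
The labels $(\xi,\eta)$ map $[0,T_*)\times\Rm$ diffeomorphically onto a past set $\cM_*.$ This set is invariant under the shift by $(1,1),$ and $\eta-\xi$ is bounded on it by Lemma~\ref{bounds}.

{\it Step 1: extension.} For any solution of \eqref{char}, cross differentiation shows that $A=\sqrt c\,t_\xi$ and $u_\xi$ satisfy
\[
A_\eta=\frac{t_\eta}2\big(\ell cA-\sqrt c\,c_pu_\xi\big),\qquad
u_{\xi\eta}=-\frac\ell2\big(p_\eta t_\xi+c\,t_\eta u_\xi\big).
\]
We remove $p_\eta$ by a change of variables of the type used in \cite{Lax,CPZ}. Choose $f(p,x),$ periodic in $x,$ with $f_p=\ell/(2\sqrt c),$ and set $B=u_\xi+fA.$ Then
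\begin{equation}\label{ode}
\partial_\eta\binom AB=t_\eta\,\mathsf M(p,x)\binom AB,\qquad\mathsf M_{12}=-\frac12\sqrt c\,c_p\ne0,
\end{equation}
where $\mathsf M$ is smooth and periodic in $x.$ Since $A\ne0$ on the diagonal, the vector $(A,B)$ never vanishes. In particular,
\begin{equation}\label{nonzero}
u_\xi\ne0\quad\hbox{wherever}\quad t_\xi=0 .
\end{equation}
Symmetric statements hold with $\xi$ and $\eta$ exchanged.

On $\cM_*,$ we have $\int|t_\eta|\,d\eta\le T_*$ and $\int|t_\xi|\,d\xi\le T_*.$ By \eqref{ode} and Lemma~\ref{bounds}, the first derivatives of $Z=(t,x,p,u)$ are bounded there. Differentiating the first and third equations of \eqref{char} in $\xi,$ and the other two in $\eta,$ gives a semilinear wave system $Z_{\xi\eta}=\mathcal Q(x,p,\nabla Z).$ Multiply $\mathcal Q$ by a smooth function of $(p,\nabla Z)$ that has compact support in $\{p>0\}$ and equals one on an open neighborhood $U$ of the closure of the values taken on $\cM_*.$ The modified Cauchy problem has a smooth solution in the whole half plane. By uniqueness, it extends $Z$ and has the same periodicity.

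Let $\cO$ be the set of $Q$ such that $(p,\nabla Z)\in U$ and $t<T$ on $\Delta(Q).$ This is a relatively open past set containing $\overline{\cM_*}.$ Integrating from the diagonal, we recover \eqref{char} on $\cO.$ Put $\cS=(\cO\cap\overline\cM)\setminus\cM.$ Then $\cS$ meets $\overline{\cM_*}.$ Otherwise the Jacobian $2c\,t_\xi t_\eta$ would be bounded away from zero on $\cM_*,$ the Euler solution would stay bounded in $C^1,$ and it could be continued past $T_*.$

{\it Step 2: zeros of $t_\xi.$} Let $Q\in\cO\cap\overline\cM.$ Then $t_\xi\le0\le t_\eta$ on $\Delta(Q),$ and all points of $\Delta(Q)$ off its two characteristic sides belong to $\cM.$ We claim:
\begin{itemize}
\item[$(*)$] if $t_\xi=0$ at a point $Q'\ne Q$ of the side $\xi={\rm const}$ of $\Delta(Q),$ then $\nabla t(Q)=0.$
\end{itemize}
Indeed, $t$ is nondecreasing along this side, and $t(Q')>0.$ By \eqref{ode}, as long as $|t-t(Q')|$ is small, $(A,B)$ stays close to $(0,B(Q')),$ and so $\mathsf M_{11}A+\mathsf M_{12}B$ has a fixed strict sign. If $t(Q)>t(Q'),$ then $A$ takes both signs on the side, which is impossible. So $t_\eta=0$ between $Q'$ and $Q,$ and then $A=0$ there by \eqref{ode}. The statement $(*)$ also holds with $\xi$ and $\eta$ exchanged.

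{\it Step 3: at some point of $\cS,$ exactly one of $t_\xi,$ $t_\eta$ vanishes.} Suppose not. If $Q\in\cS,$ then $t_\xi t_\eta=0$ at some point of a characteristic side of $\Delta(Q).$ That point lies in $\cS,$ so both derivatives vanish at it, and $\nabla t(Q)=0$ by $(*).$ By \eqref{char}, $\nabla x(Q)=0$ as well. Sard's theorem now shows that $t$ and $x$ are constant on connected subsets of $\cS.$

Since $\cM$ is a past set, its upper boundary $\Gamma$ is a Lipschitz graph over the diagonal, and $\cS=\Gamma\cap\cO.$ The set $\Gamma\cap\overline{\cM_*}$ is nonempty and closed. It is also open in $\Gamma.$ To see this, note that near each of its points $\Gamma$ lies in $\cS,$ so that $t$ is constant there and at most $T_*.$ The points of $\cM$ just below this piece of $\Gamma$ then have $t<T_*.$ They belong to $\cM_*,$ because a characteristic leaves $\cM_*$ only when $t$ reaches $T_*.$ It follows that $\Gamma\subset\overline{\cM_*},$ so $\Gamma=\cS$ and $x$ is constant on $\Gamma.$ This contradicts $x(\xi+1,\eta+1)=x(\xi,\eta)+1.$

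{\it Step 4: the arc.} After a reflection if necessary, we have a point $Q_0=(\xi_0,\eta_0)\in\cS$ with $t_\xi=0<t_\eta.$ By Step 2, $t_\eta>0$ on the whole side $\eta=\eta_0$ of $\Delta(Q_0).$ Replace $Q_0$ by the zero of $t_\xi$ on this side with the largest $\xi.$ Then $t_\xi t_\eta\ne0$ on $\Delta(Q_0)\cap\{\xi>\xi_0\}.$

By \eqref{ode}, $A_\eta(Q_0)\ne0.$ So near $Q_0,$ the zeros of $t_\xi$ form a smooth graph $\eta=\varphi(\xi).$ We fix $\xi_2>\xi_0$ close to $\xi_0,$ so that $\varphi>\eta_0$ on $(\xi_0,\xi_2]$ and $t_\eta>0$ on this part of the graph. By compactness, if $\eta_1\in(\eta_0,\varphi(\xi_2))$ is close enough to $\eta_0,$ then $\Delta(\xi_0,\eta_1)\subset\cO,$ and all zeros of $t_\xi t_\eta$ in this triangle with $\xi>\xi_0$ lie on the graph over $(\xi_0,\xi_2).$

Take such an $\eta_1$ that is a regular value of $\varphi,$ and let $\xi_1$ be the largest solution of $\varphi=\eta_1$ in $(\xi_0,\xi_2).$ Then $\varphi'(\xi_1)>0.$ For $\xi$ slightly less than $\xi_1,$ we have $\varphi'(\xi)>0$ and $\varphi>\varphi(\xi)$ on $(\xi,\xi_2].$ Hence $(\xi,\eta)\in\cM$ for $\xi\le\eta<\varphi(\xi),$ and the points $(\xi,\varphi(\xi))$ form an arc in $\cO\cap\overline\cM.$ Along this arc, \eqref{char} gives
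\[
dt=t_\eta\varphi'\,d\xi\ne0,\qquad dx=c\,dt,\qquad du+c^{-1}dp=2u_\xi\,d\xi .
\]
Together with \eqref{nonzero}, this is \eqref{sonic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} J. Anderson, S. Chaturvedi and C. Graham, {\it Shock formation in 1D conservation laws II: Vanishing viscosity}, arXiv:2506.17156.

\bibitem{BB} S. Bianchini and A. Bressan, {\it Vanishing viscosity solutions of nonlinear hyperbolic systems}, Ann. of Math. {\bf 161} (2005), 223--342.

\bibitem{Chen} G. Chen, {\it Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations}, Indiana Univ. Math. J. {\bf 66} (2017), 725--740.

\bibitem{CKV} G. Chen, M.-J. Kang and A. Vasseur, {\it From Navier-Stokes to BV solutions of the barotropic Euler equations}, preprint, 2024.

\bibitem{CPZ} G. Chen, R. Pan and S. Zhu, {\it Singularity formation for the compressible Euler equations}, SIAM J. Math. Anal. {\bf 49} (2017), 2591--2614.

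\bibitem{CP} G.-Q. Chen and M. Perepelitsa, {\it Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow}, Comm. Pure Appl. Math. {\bf 63} (2010), 1469--1504.

\bibitem{CF} R. Courant and K. O. Friedrichs, {\it Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{Daf} C. Dafermos, {\it The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. {\bf 70} (1979), 167--179.

\bibitem{DE} T. Drivas and G. Eyink, {\it An Onsager singularity theorem for turbulent solutions of compressible Euler equations}, Comm. Math. Phys. {\bf 359} (2018), 733--763.

\bibitem{ED} G. Eyink and T. Drivas, {\it Cascades and dissipative anomalies in compressible fluid turbulence}, Phys. Rev. X {\bf 8} (2018), 011022.

\bibitem{FLV} C. Faile, I. Lacroix-Violet and A. Vasseur, {\it Uniqueness and stability of entropy waves among vanishing dissipation limits from the Navier-Stokes-Fourier system}, arXiv:2610.14383.

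\bibitem{Gil} D. Gilbarg, {\it The existence and limit behavior of the one-dimensional shock layer}, Amer. J. Math. {\bf 73} (1951), 256--274.

\bibitem{GX} J. Goodman and Z. Xin, {\it Viscous limits for piecewise smooth solutions to systems of conservation laws}, Arch. Rational Mech. Anal. {\bf 121} (1992), 235--265.

\bibitem{GMWZ} O. Gu\`es, G. M\'etivier, M. Williams and K. Zumbrun, {\it Navier-Stokes regularization of multidimensional Euler shocks}, Ann. Sci. \'Ecole Norm. Sup. {\bf 39} (2006), 75--175.

\bibitem{HW} F. Huang and T. Wang, {\it Vanishing dissipation limit for non-isentropic Navier-Stokes equations with shock data}, arXiv:2306.02067.

\bibitem{Jiang} S. Jiang, {\it Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains}, Comm. Math. Phys. {\bf 200} (1999), 181--193.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, {\it Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas}, J. Appl. Math. Mech. {\bf 41} (1977), 273--282.

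\bibitem{KR} A. Kiselev and L. Ryzhik, {\it Biomixing by chemotaxis and enhancement of biological reactions}, Comm. Partial Differential Equations {\bf 37} (2012), 298--318.

\bibitem{Lax} P. Lax, {\it Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. {\bf 5} (1964), 611--613.

\bibitem{PZ} R. Pan and W. Zhang, {\it Compressible Navier-Stokes equations with temperature dependent heat conductivity}, Commun. Math. Sci. {\bf 13} (2015), 401--425.

\bibitem{Sid} T. Sideris, {\it Formation of singularities in three-dimensional compressible fluids}, Comm. Math. Phys. {\bf 101} (1985), 475--485.

\bibitem{Wang} Y. Wang, {\it Vanishing dissipation limit to planar Euler shock for the full compressible Navier-Stokes equations in $\Rm^3$}, arXiv:2611.21130.

\end{thebibliography}

\end{document}
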